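\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\phi{\varphi}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Quantum graph spectrum invisible from vertex data]{Optimal bounds for the quantum graph spectrum invisible from vertex data}
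\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An eigenvalue of a Schr\"odinger operator on a finite, compact metric graph with $\delta$-type matching conditions need not be a pole of the Titchmarsh--Weyl function on a vertex set~$B$. For every graph and every~$B$ we determine the largest multiplicity which can be lost in this way. If $B$ consists of boundary vertices we find all possible pairs of visible and invisible multiplicities, and we show that they can be prescribed independently at finitely many energies, whatever the edge lengths. We also find the optimal threshold for the Kirchhoff Laplacian, characterize the vertex sets which detect all non-resonant eigenvalues, and prove that an explicit positive proportion of the spectrum is always visible.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators on metric graphs describe waves in thin branched structures; the monographs~\cite{BK13,K24} give an account of their theory. Measurements on such a structure are usually possible at a few vertices only. Since solutions of differential equations on graphs lack the unique continuation property, a part of the spectrum may escape these measurements, and one would like to know how large this part can be.

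Let $G$ be a finite, compact, connected metric graph and let $A_\alpha$ be a Schr\"odinger operator on~$G$ with an integrable potential and $\delta$-type matching conditions of strength~$\alpha$. The data available on a vertex set~$B$ is encoded in the Titchmarsh--Weyl function~$M_{B,\alpha}$, a Neumann-to-Dirichlet map depending on the spectral parameter. The multiplicity of an eigenvalue~$\lambda$ splits as
\begin{align*}
 \dim \ker (A_\alpha - \lambda) = r_B (\lambda) + d_B (\lambda).
\end{align*}
Here the visible part $r_B (\lambda)$ is the rank of the residue of $M_{B,\alpha}$ at~$\lambda$, and the invisible part $d_B (\lambda)$ is the dimension of the space of eigenfunctions which vanish on~$B$. Rohleder~\cite[Theorem~3.5]{R15} proved for subsets $B$ of the boundary $\partial G$ that
\begin{align}\label{eq:old}
 d_B (\lambda) \leq 2 \cyc (G) + |\partial G| - |B| - 1,
\end{align}
where $\cyc (G)$ is the cyclomatic number; for a tree with $B = \partial G$ the right-hand side is to be replaced by zero. He showed that equality occurs for some graphs, and he deduced from~\cite{KP11} the better bound $\cyc (G)$ for a bridgeless graph with one boundary edge attached and standard conditions. Later K\"uhn and Rohleder~\cite{KR18} computed $d_B (\lambda)$ for the Kirchhoff Laplacian under the assumption that $B$ is so large that the invisible eigenfunctions vanish at all vertices.

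The purpose of this paper is to find the optimal bound for each individual pair $(G, B)$, with no restriction on~$B$. Shrinking every cycle of~$G$ to a point produces a tree. Let $p (G, B)$ be the number of those leaves of this tree which contain no vertex of~$B$. Our main result, Theorem~\ref{thm:main}, states that
\begin{align}\label{eq:new}
 d_B (\lambda) \leq \cyc (G) + \max \{ p (G, B) - 1, 0 \},
\end{align}
and that for all edge lengths, all $\alpha$ and all $\lambda$ there is a smooth potential for which $\lambda$ is an eigenvalue of exactly this multiplicity and is not a pole of~$M_{B,\alpha}$. In the setting $B \subset \partial G$ of~\eqref{eq:old} the theorem goes further. It lists all pairs $(r_B (\lambda), d_B (\lambda))$ which can occur, and it shows that the pairs at finitely many different energies are independent of each other. We do not obtain such a list for arbitrary~$B$. Proposition~\ref{prop:minrank} explains why: it would contain the solution of the minimum rank problem for all graphs.

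Three further results complete the picture. For the Kirchhoff Laplacian with variable edge lengths, the threshold given by~\eqref{eq:new} is still optimal if $G$ has a bridge, and it drops by exactly one otherwise (Theorem~\ref{thm:Laplace}). The sufficient condition on $B$ in the second main result of~\cite{R15}, which concerns non-resonant eigenvalues, is replaced by a necessary and sufficient one (Theorem~\ref{thm:nonresonant}). Finally, although finitely many eigenvalues can be hidden at will, the poles of $M_{B,\alpha}$ always make up a proportion of at least $1 / (2 \cyc (G) + |\partial G|)$ of the spectrum (Theorem~\ref{thm:density}). For earlier results on the existence of visible eigenvalues of Laplacians we refer to~\cite{BL17} for generic edge lengths and to~\cite{K21,PT21} for infinite sequences of such eigenvalues.

The closest relative of~\eqref{eq:new} is the formula of Kac and Pivovarchik~\cite{KP11} for the maximal total multiplicity of an eigenvalue, which involves the same tree. See also~\cite{DKP16} for other vertex conditions and~\cite{BBC14,BMP19} for matrix analogues. Our upper bound is proved by a refinement of the edge deletion arguments of~\cite{KP11,R15}, which are akin to zero forcing~\cite{AIM08}. The realization of prescribed data relies on an interpolation property of transfer matrices, which is proved in the appendix by methods of geometric control theory.

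\section{Quantum graphs, Titchmarsh--Weyl functions and transfer matrices}\label{sec:prelim}

Throughout, $G$ is a finite, compact, connected metric graph with vertex set~$V$ and nonempty edge set~$E$. Loops and pairs of parallel edges are allowed and count as cycles. An edge $e$ is identified with $[0, L_e]$ and runs from the vertex $o (e)$ to the vertex~$t (e)$. The boundary $\partial G$ is the set of vertices of degree one, and $\cyc (G) = |E| - |V| + 1$. For a function $f = (f_e)_{e \in E}$ on~$G$ we put
\begin{align*}
 \partial_\nu f (v) = \sum_{t (e) = v} f_e' (L_e) - \sum_{o (e) = v} f_e' (0), \quad v \in V.
\end{align*}
Let $q \in L^1 (G)$ be real-valued and let $\alpha \in \R^V$. We denote by $A_\alpha$ the selfadjoint operator in $L^2 (G)$ which acts as $- f'' + q f$ subject to the matching conditions
\begin{align}\label{eq:match}
 f~\text{is continuous on}~G, \qquad \partial_\nu f (v) = \alpha_v f (v), \quad v \in V.
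\end{align}
It is bounded below and has a compact resolvent. For $\alpha = 0$ the conditions are called standard, and for $q = 0$, $\alpha = 0$ the operator is the Kirchhoff Laplacian.

For $\mu \in \C \setminus \sigma (A_\alpha)$ and $v \in V$ there is a unique continuous solution $u_\mu^v$ of $- u'' + q u = \mu u$ such that $\partial_\nu u (w) - \alpha_w u (w)$ equals $1$ for $w = v$ and $0$ at all other vertices~\cite[Lemma~2.2]{R15}. The {\em Titchmarsh--Weyl function} of a nonempty set $B \subset V$ is
\begin{align*}
 M_{B,\alpha} (\mu) = \big( u_\mu^v (w) \big)_{w, v \in B}.
\end{align*}
For $\lambda \in \R$ we define
\begin{align*}
 K_\lambda (G, B) = \{ f \in \ker (A_\alpha - \lambda) : f |_B = 0 \}
\end{align*}
and
\begin{align*}
 r_B (\lambda) = \rank \Res_\lambda M_{B,\alpha}, \qquad d_B (\lambda) = \dim K_\lambda (G, B).
\end{align*}
These numbers are linked by the following result.

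\begin{proposition}[{\cite[Proposition~2.4]{R15}}]\label{prop:residue}
The function $M_{B,\alpha}$ is meromorphic with poles of order one, and $r_B (\lambda) = \dim \{ f |_B : f \in \ker (A_\alpha - \lambda) \}$ for each $\lambda \in \R$. In particular, $\dim \ker (A_\alpha - \lambda) = r_B (\lambda) + d_B (\lambda)$.
\end{proposition}

The {\em transfer matrix} $T_e (\lambda) \in \SL_2 (\R)$ maps $(f (0), f' (0))^\top$ to $(f (L_e), f' (L_e))^\top$ for each solution of $- f'' + q_e f = \lambda f$. Its upper right entry vanishes if and only if $\lambda$ is a Dirichlet eigenvalue of the edge~$e$. The eigenspace at $\lambda$ depends on the potential and the edge lengths only through these matrices, which suggests the following notion.

\begin{definition}
A {\em model} on $G$ consists of matrices $T_e \in \SL_2 (\R)$, $e \in E$, and a vector $\alpha' \in \R^V$. Its {\em solutions} are the families of complex numbers $x_v$, $v \in V$, and $y_e^o, y_e^t$, $e \in E$, such that for all $e$ and $v$
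\begin{align*}
 \binom{x_{t (e)}}{y_e^t} = T_e \binom{x_{o (e)}}{y_e^o}, \qquad \sum_{t (e) = v} y_e^t - \sum_{o (e) = v} y_e^o = \alpha_v' x_v.
\end{align*}
\end{definition}

Taking Cauchy data identifies $\ker (A_\alpha - \lambda)$ with the solution space of the model $((T_e (\lambda))_e, \alpha)$. Conversely, any finite collection of models comes from a single operator.

\begin{proposition}\label{prop:model}
Let the edge lengths and $\alpha \in \R^V$ be given, let $\lambda_1, \dots, \lambda_n \in \R$ be distinct, and let a model on $G$ be assigned to each~$\lambda_i$. Then there are real potentials $q_e \in C_c^\infty (0, L_e)$, $e \in E$, such that the following holds for each~$i$.
\begin{enumerate}
 \item There is an isomorphism of $\ker (A_\alpha - \lambda_i)$ onto the solution space of the $i$-th model under which $x_v = f (v)$ for all $v \in V$.
 \item $\lambda_i$ is a Dirichlet eigenvalue of $e$ if and only if the upper right entry of the matrix $T_e$ of the $i$-th model vanishes.
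\end{enumerate}
\end{proposition}

\begin{proof}
Consider one of the models. At a vertex $v$ choose one of the attached edge endpoints and replace the corresponding unknown $y$ by $y + c x_v$, where $c \in \R$. This changes $\alpha_v'$ by $\pm c$ and multiplies one matrix $T_e$ from the left or the right by a lower triangular matrix with unit diagonal. Neither the numbers $x_w$ nor the upper right entries are affected. Hence we may assume that $\alpha' = \alpha$ in all $n$ models. By Lemma~A in the appendix there is, on each edge~$e$, a potential $q_e \in C_c^\infty (0, L_e)$ for which $T_e (\lambda_1), \dots, T_e (\lambda_n)$ are the prescribed matrices.
\end{proof}

\section{The optimal bound for the invisible multiplicity}\label{sec:main}

We begin with two well-known ways in which eigenfunctions can hide.

\begin{example}
Consider the Kirchhoff Laplacian and $\lambda = 1$. If all edges have length~$2 \pi$, then each cycle carries an eigenfunction $\sin x$ which vanishes at all vertices. Thus $d_B (1) \geq \cyc (G)$ for every~$B$. Next, suppose that $G$ has $p$ boundary edges of length $\pi / 2$ which are attached to the same vertex and whose boundary vertices do not belong to~$B$. Parametrize them from the boundary. The functions which equal $a_j \cos x$ on the $j$-th of these edges, with $\sum a_j = 0$, and vanish elsewhere show that $d_B (1) \geq p - 1$.
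\end{example}

It will turn out that the extremal case is a combination of these two effects, where whole subgraphs may take the role of the boundary vertices.

\begin{definition}\label{def:ends}
A {\em bridge} is an edge whose removal disconnects~$G$. Removing all bridges decomposes $G$ into connected, bridgeless pieces, some of which may be single vertices. A piece to which exactly one bridge is attached is called an {\em end} of~$G$. We denote by $p (G)$ the number of ends and by $p (G, B)$ the number of ends containing no vertex of~$B$, and we set
\begin{align*}
 h (G, B) & = \cyc (G) + \max \{ p (G, B) - 1, 0 \}, \\
 m (G) & = \cyc (G) + \max \{ p (G) - 1, 1 \}.
\end{align*}
\end{definition}

The pieces and the bridges form a tree whose leaves are the ends. Thus $p (G) = 0$ if $G$ has no bridge, and $p (G) \geq 2$ otherwise. Equivalently, an end is a connected, bridgeless, induced subgraph which is joined to the remaining vertices by exactly one edge. The ends without edges are the boundary vertices.

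We can now state the main result. The last inequality in~\eqref{eq:three} is the bound of Kac and Pivovarchik~\cite{KP11}; it comes out of our proof at no extra cost.

\begin{theorem}\label{thm:main}
Let $G$ be a finite, compact, connected metric graph, let $B \subset V$ be nonempty, and let $\alpha \in \R^V$. Then the following assertions hold.
\begin{enumerate}
 \item For every real $q \in L^1 (G)$ and every $\lambda \in \R$ the numbers $r = r_B (\lambda)$ and $d = d_B (\lambda)$ satisfy
 \begin{align}\label{eq:three}
  0 \leq r \leq |B|, \qquad 0 \leq d \leq h (G, B), \qquad r + d \leq m (G).
 \end{align}
 In particular, each eigenvalue of multiplicity larger than $h (G, B)$ is a pole of~$M_{B,\alpha}$, and
 \begin{align*}
  \rank \Res_\lambda M_{B,\alpha} \leq \dim \ker (A_\alpha - \lambda) \leq \rank \Res_\lambda M_{B,\alpha} + h (G, B).
 \end{align*}
 \item Let $\lambda_1, \dots, \lambda_n \in \R$ be distinct and let $(r_1, d_1), \dots, (r_n, d_n)$ be pairs of integers $(r, d)$ with
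 \begin{align}\label{eq:rectangle}
  0 \leq r \leq m (G) - h (G, B), \qquad 0 \leq d \leq h (G, B).
 \end{align}
 Then there are real potentials $q_e \in C_c^\infty (0, L_e)$ such that $r_B (\lambda_i) = r_i$ and $d_B (\lambda_i) = d_i$ for $i = 1, \dots, n$.
 \item If $B \subset \partial G$, then {\rm (ii)} holds for all pairs of integers satisfying~\eqref{eq:three}. Thus in this case~\eqref{eq:three} describes exactly the pairs which occur.
\end{enumerate}
\end{theorem}

The upper bounds rest on the following reduction. Subgraphs of $G$ carry the restrictions of $q$ and~$\alpha$, and for a graph consisting of one vertex and no edge we let $K_\lambda = \{0\}$.

\begin{lemma}\label{lem:reduction}
Let $Z \subset V$, let $z \in Z$, and let $e$ be an edge attached to $z$ such that
\begin{enumerate}
 \item[(a)] $e$ is not a bridge, or
 \item[(b)] $z$ has degree one.
\end{enumerate}
Let $G'$ arise from $G$ by deleting $e$, and also $z$ in case {\rm (b)}. Let $Z'$ be the set of vertices of $G'$ which belong to $Z$ or are endpoints of~$e$. Then $G'$ is connected, $Z' \neq \emptyset$, $p (G', Z') \leq p (G, Z)$, and
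\begin{align}\label{eq:monotone}
 \dim K_\lambda (G, Z) - \cyc (G) \leq \dim K_\lambda (G', Z') - \cyc (G').
\end{align}
Moreover, such $z$ and $e$ exist whenever $Z \neq \emptyset$ and $p (G, Z) \leq 1$.
\end{lemma}

\begin{proof}
It is clear that $G'$ is connected and that $Z' \neq \emptyset$. An end of $G'$ which does not meet $Z'$ contains no endpoint of~$e$. By the characterization after Definition~\ref{def:ends} it is an end of $G$, and it does not meet~$Z$. Hence $p (G', Z') \leq p (G, Z)$.

If $f \in K_\lambda (G, Z)$, then $f (z) = 0$, so $f_e$ is determined by its derivative at~$z$. In case~(b) this derivative is zero by~\eqref{eq:match}. Therefore the functions with $f_e = 0$ form a subspace of $K_\lambda (G, Z)$ of codimension at most one in case~(a) and of codimension zero in case~(b). Restriction maps this subspace injectively into $K_\lambda (G', Z')$. Since $\cyc (G) - \cyc (G')$ equals one in case~(a) and zero in case~(b), we obtain~\eqref{eq:monotone}.

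Let now $Z \neq \emptyset$ and $p (G, Z) \leq 1$. If $G$ has no bridge, any $z \in Z$ and any edge at $z$ satisfy~(a). Otherwise $G$ has at least two ends, and one of them contains some $z \in Z$. If this end has edges, one of them is attached to $z$ and satisfies~(a). If not, then (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We abbreviate $\beta = \cyc (G)$, $p = p (G)$ and $p_B = p (G, B)$.

{\bf Step 1.} We prove~(i). If $p_B \leq 1$, we apply Lemma~\ref{lem:reduction} repeatedly until no edge is left, and~\eqref{eq:monotone} yields $d_B (\lambda) \leq \beta$. If $p_B \geq 2$, we add to $B$ one vertex from each of $p_B - 1$ ends which do not meet~$B$. This lowers the dimension of $K_\lambda$ by at most $p_B - 1$ and leads to the previous case. Hence $d_B (\lambda) \leq h (G, B)$. Next choose a vertex $z$, lying in an end if there is one. Then
\begin{align*}
 \dim \ker (A_\alpha - \lambda) \leq 1 + h (G, \{z\}) = 1 + \beta + \max \{p - 2, 0\} = m (G).
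\end{align*}
The rest of (i) follows from Proposition~\ref{prop:residue}.

{\bf Step 2.} By Propositions~\ref{prop:residue} and~\ref{prop:model}, in order to prove (ii) and (iii) it suffices to realize each single pair $(r, d)$ for $q = 0$ and $\lambda = 1$, with edge lengths and coupling constants of our choice. Fix a spanning tree of $G$ and call the $\beta$ remaining edges chords. Unless stated otherwise, the edges of the tree get length $2 \pi$, and each chord is either {\em long}, of length $2 \pi$, or {\em short}, of length~$\pi / 2$. Let $b \in \{0, \dots, \beta\}$ be the number of long chords.

We use the following observation. Let $H$ be a subgraph which consists of a subtree with all edges of length $2 \pi$ together with $b_H$ long and $n_H$ short chords between vertices of this subtree. A continuous solution of $- f'' = f$ on $H$ takes the same value $a$ at all vertices. On an edge of length $2 \pi$ it equals $a \cos x + c_e \sin x$ with arbitrary $c_e$, and it contributes $c_e$ to $\partial_\nu f (t (e))$ and $- c_e$ to $\partial_\nu f (o (e))$. On a short chord it equals $a (\cos x + \sin x)$ and contributes $- a$ at both endpoints. The incidence matrix of a connected graph maps onto the vectors with sum zero. Hence, for given $a$ and $(g_v)$, the equations $\partial_\nu f (v) = g_v$ on $H$ are solvable if and only if
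\begin{align}\label{eq:balance}
 \sum_v g_v = - 2 n_H a,
\end{align}
and in this case the solutions form an affine space of dimension~$b_H$.

{\bf Step 3.} Suppose that $G$ has no bridge. Then $h (G, B) = \beta$ and $m (G) = \beta + 1$. For $H = G$ and $g_v = \alpha_v a$ the condition~\eqref{eq:balance} reads
\begin{align}\label{eq:bridgeless}
 a \Big( 2 (\beta - b) + \sum_{v \in V} \alpha_v \Big) = 0.
\end{align}
We obtain $(r, d) = (1, b)$ if the bracket vanishes and $(r, d) = (0, b)$ otherwise. This gives all pairs in~\eqref{eq:rectangle}.

{\bf Step 4.} Suppose that $G$ has a bridge. From now on we take $\alpha = 0$. Let $C_1, \dots, C_p$ be the ends and let $e_j$ be the bridge attached to $C_j$, parametrized away from~$C_j$. If two ends share their bridge, we first insert a vertex of degree two into it, which does not change the operator. Deleting all $C_j$ and $e_j$ then leaves a nonempty connected subgraph~$C_0$, and each chord belongs to one of $C_0, \dots, C_p$. Let $n_j$ be the number of short chords in~$C_j$. The lengths $\theta_j$ of the bridges $e_j$ are still to be chosen.

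An eigenfunction has a common value $a_j$ at the vertices of~$C_j$. For $j \geq 1$ the condition~\eqref{eq:balance} on $C_j$ says that $f_{e_j}' (0) = - 2 n_j a_j$, that is,
\begin{align*}
 f_{e_j} = a_j \phi_j, \qquad \phi_j (x) = \cos x - 2 n_j \sin x.
\end{align*}
What remains is continuity at the far endpoints of the $e_j$ and~\eqref{eq:balance} on $C_0$, namely
\begin{align}\label{eq:centre}
 a_0 = a_j \phi_j (\theta_j), \quad j = 1, \dots, p, \qquad \text{and} \qquad \sum_{j = 1}^p a_j \phi_j' (\theta_j) = 2 n_0 a_0.
\end{align}
Each solution $(a_0, \dots, a_p)$ of~\eqref{eq:centre} corresponds to a $b$-dimensional affine space of eigenfunctions. Choose a nonempty set $J \subset \{1, \dots, p\}$ and lengths $\theta_j > 0$ such that $\phi_j (\theta_j) = 0$ precisely for $j \in J$. Then~\eqref{eq:centre} means that $a_j = 0$ for all $j \notin J$, including $j = 0$, and that the $a_j$, $j \in J$, satisfy one linear relation whose coefficients are all nonzero. If $s$ of the ends $C_j$, $j \in J$, meet $B$ and $s'$ of them do not, it follows that
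\begin{align*}
 (r, d) = \begin{cases} (s, \, b + s' - 1) & \text{if}~s' \geq 1, \\ (s - 1, \, b) & \text{if}~s' = 0. \end{cases}
\end{align*}
If $p_B \geq 1$, then $m (G) - h (G, B) = p - p_B$, and we let $0 \leq s \leq p - p_B$ and $1 \leq s' \leq p_B$. If $p_B = 0$, then $m (G) - h (G, B) = p - 1$, and we let $1 \leq s \leq p$. As $b$ ranges over $0, \dots, \beta$, in both cases we obtain all pairs in~\eqref{eq:rectangle}. This proves~(ii).

{\bf Step 5.} Let $B \subset \partial G$, so that $G$ has a bridge and $p = p_B + |B|$. If $p_B \geq 1$, then $m (G) - h (G, B) = |B|$, and~\eqref{eq:three} coincides with~\eqref{eq:rectangle}. If $p_B = 0$, the pairs which satisfy~\eqref{eq:three} but not~\eqref{eq:rectangle} are $(|B|, d)$ with $0 \leq d \leq \beta - 1$. In this case all ends are vertices of $B$ and all chords lie in~$C_0$. We modify Step~4 with $J = \{1, \dots, p\}$ by giving one chord the length~$\pi$; of the other chords, $d$ are long and the rest are short. Again $a_0 = 0$. On the exceptional chord an eigenfunction equals $c \sin x$ and contributes $- c$ to $\partial_\nu f$ at both endpoints. The last equation in~\eqref{eq:centre} therefore becomes $\sum_j a_j \phi_j' (\theta_j) = 2 c$. It determines $c$ and leaves $a_1, \dots, a_p$ free. Hence we obtain the pair $(|B|, d)$, and (iii) is proved.
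\end{proof}

\begin{remark}
Let $B \subset \partial G$ and let $c$ be the number of ends which contain a cycle. Then $c \leq \cyc (G)$ and $p (G, B) = |\partial G| - |B| + c$. Apart from a tree with $B = \partial G$, where both bounds are zero, the right-hand side of~\eqref{eq:old} exceeds $h (G, B)$ by $\cyc (G) - c$ if $p (G, B) \geq 1$ and by $\cyc (G) - 1$ if $p (G, B) = 0$. Thus for $\cyc (G) \geq 2$ the estimate~\eqref{eq:old} is optimal only if the cycles of $G$ lie in pairwise different ends. For a chain of $n$ cycles joined by bridges, with a boundary edge at either extremity and $|B| = 1$, it gives $2 n$, while $h (G, B) = n$.
\end{remark}

Applying Theorem~\ref{thm:main}~(ii) to the pair $(\max \{m - h, 0\}, \min \{m, h\})$ with $h = h (G, B)$, we see that the estimate in~(i) is attained for every possible multiplicity~$m$.

\begin{corollary}
Let $B \subset V$ be nonempty, let $\alpha \in \R^V$, $\lambda \in \R$ and $1 \leq m \leq m (G)$. Among all potentials for which $\lambda$ is an eigenvalue of $A_\alpha$ of multiplicity~$m$, the least value of $\rank \Res_\lambda M_{B,\alpha}$ is $\max \{ m - h (G, B), 0 \}$.
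\end{corollary}

The case $h (G, B) = 0$ yields a converse to~\cite[Corollary~3.9]{R15}.

\begin{corollary}
The poles of $M_{B,\alpha}$ coincide with the eigenvalues of $A_\alpha$ for every potential if and only if $G$ is a tree and $|\partial G \setminus B| \leq 1$.
\end{corollary}

\section{The Laplacian with standard matching conditions}\label{sec:Laplace}

In this section we let $q = 0$ and $\alpha = 0$, and we regard the edge lengths as the free parameters. Here bridgeless graphs behave differently from all others.

\begin{theorem}\label{thm:Laplace}
Let $B \subset V$ be nonempty and let $A_0$ be the Kirchhoff Laplacian.
\begin{enumerate}
 \item If $G$ has a bridge, then each pair in~\eqref{eq:rectangle}, and for $B \subset \partial G$ each pair in~\eqref{eq:three}, equals $(r_B (1), d_B (1))$ for suitable edge lengths.
 \item If $G$ has no bridge, then for all edge lengths each eigenvalue of multiplicity at least $\cyc (G)$ is a pole of~$M_{B, 0}$. Each smaller positive multiplicity occurs, for suitable edge lengths, at an eigenvalue which is not a pole.
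\end{enumerate}
\end{theorem}

\begin{proof}
Assertion~(i) was shown in Steps~4 and~5 above, and the second part of (ii) follows from~\eqref{eq:bridgeless} with $\alpha = 0$ and $b < \beta = \cyc (G)$. It remains to prove, for bridgeless~$G$, that $d_B (\lambda) \geq \beta$ implies $r_B (\lambda) \geq 1$. We use induction over $\beta \geq 1$. Since $d_B (\lambda) \geq 1$ we have $\lambda > 0$, and by scaling we may take $\lambda = 1$.

{\bf Step 1.} We find an invisible eigenfunction supported on a cycle. Apply Lemma~\ref{lem:reduction} repeatedly, starting from $(G, B)$, until the cyclomatic number equals one. As $p (G, B) = 0$, at each stage all boundary vertices belong to the current set~$Z$. Hence we can continue with reductions of type~(b) until a cycle $\Gamma$ is left. The final set $Z$ contains the vertices of $B$ on $\Gamma$ and all vertices of $\Gamma$ to which other edges of $G$ are attached. By~\eqref{eq:monotone} we have $K_1 (\Gamma, Z) \neq \{0\}$. Therefore the length of $\Gamma$ belongs to $2 \pi \N$, and in terms of the arc length $x$ on $\Gamma$, measured from a point of $Z$, we have $Z \subset \pi \Z$. If $\beta = 1$, then $G = \Gamma$, and the eigenfunction $\cos x$ does not vanish on~$B$. From now on let $\beta \geq 2$.

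{\bf Step 2.} Let $z$ be a vertex and prolong every edge by $\pi$ at each of its endpoints attached to~$z$. Continuing the solutions of $- f'' = f$ accordingly reverses the signs of all values and derivatives at~$z$. This gives an isomorphism of the eigenspaces which preserves $|f (v)|$ for all vertices~$v$, so $r_B (1)$ and $d_B (1)$ do not change. We perform this operation at each $z \in Z$ whose coordinate is an odd multiple of~$\pi$. Afterwards all arcs into which $Z$ divides $\Gamma$ have lengths in~$2 \pi \N$.

{\bf Step 3.} Let $G^*$ arise from $G$ by contracting $\Gamma$ to a vertex~$w$, and let $B^*$ be the image of~$B$. Then $G^*$ is bridgeless and $\cyc (G^*) = \beta - 1$. An eigenfunction on $G$ has the same value at all points of~$Z$, and the contributions of the arcs of $\Gamma$ to $\sum_{z \in Z} \partial_\nu f (z)$ cancel. Hence its restriction to the edges outside $\Gamma$ satisfies the standard conditions on~$G^*$. Conversely, by the observation leading to~\eqref{eq:balance}, applied to $\Gamma$ with vertex set~$Z$, each eigenfunction on $G^*$ has a one-dimensional affine space of extensions to an eigenfunction on~$G$. Thus restriction is a surjection between the eigenspaces with a one-dimensional kernel. It maps $K_1 (G, B)$ into $K_1 (G^*, B^*)$, so that $\dim K_1 (G^*, B^*) \geq \beta - 1$. By the induction hypothesis some eigenfunction on $G^*$ does not vanish identically on~$B^*$. Its extensions do not vanish identically on~$B$, and hence $r_B (1) \geq 1$.
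\end{proof}

\section{Vertex sets containing interior vertices}\label{sec:interior}

Following~\cite{R15}, we call $\lambda \in \R$ a {\em resonance} if it is a Dirichlet eigenvalue of every edge of some cycle. The core of $G$ is its largest subgraph without vertices of degree one. By~\cite[Theorem~4.5]{R15}, $d_B$ vanishes outside the resonances if $B$ contains $\partial G$ and every vertex all of whose edges lie in the core. In order to state the exact condition we need one more notion.

\begin{definition}
Let $v_0 \in V$ and let $e$ be a bridge. Of the two components left by the removal of~$e$, the one which does not contain $v_0$ is the {\em outer side} of~$e$. The endpoint of $e$ in the other component is its {\em inner endpoint} with respect to~$v_0$.
\end{definition}

\begin{theorem}\label{thm:nonresonant}
Let $B \subset V$ be nonempty and let $\alpha \in \R^V$. The following are equivalent.
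\begin{enumerate}
 \item There is $v_0 \in V$ such that every vertex outside $B$ is the inner endpoint of a bridge with respect to~$v_0$.
 \item For every potential, $\dim \ker (A_\alpha - \lambda) = \rank \Res_\lambda M_{B,\alpha}$ holds for each $\lambda \in \R$ which is not a resonance.
 \item For every potential, each eigenvalue of $A_\alpha$ which is not a resonance is a pole of~$M_{B,\alpha}$.
\end{enumerate}
\end{theorem}

The hypothesis of~\cite[Theorem~4.5]{R15} implies~(i), with $v_0$ in the core or, for a tree, arbitrary. It is strictly stronger. For a chain of cycles joined by bridges it requires $B = V$, whereas (i) allows one endpoint of each bridge to be omitted.

\begin{proof}[Proof of Theorem~\ref{thm:nonresonant}]
{\bf Step 1.} We show that (i) implies~(ii). Let $\lambda$ not be a resonance, let $0 \neq f \in K_\lambda (G, B)$, and put $S = \{ v \in V : f (v) \neq 0 \}$. If $f$ vanishes at both endpoints of an edge but not identically on it, then $\lambda$ is a Dirichlet eigenvalue of that edge. Hence such edges form a forest. Observe also that at a vertex $w \notin S$ it is impossible, by~\eqref{eq:match}, that $f$ is nontrivial near exactly one of the attached edge endpoints.

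If $S = \emptyset$, the edges on which $f$ is nontrivial form a nonempty forest, and a leaf of it gives a contradiction. If $S \neq \emptyset$, then among the bridges with inner endpoint in~$S$ we choose one, $e$, whose outer side $C$ has the fewest vertices. Then $C \cap S = \emptyset$, because a vertex in $C \cap S$ would be the inner endpoint of a bridge with a strictly smaller outer side. The edges in $C \cup \{e\}$ on which $f$ is nontrivial therefore form a forest, which contains~$e$. The component of $e$ has at least two leaves, and one of them lies in~$C$. This is again a contradiction. Thus $d_B (\lambda) = 0$, which proves~(ii). Clearly (ii) implies~(iii).

{\bf Step 2.} Assume that (i) fails. Starting from $Z = B$, we enlarge $Z$ by the following rule as long as possible: if a component $C$ of the subgraph induced by $Z$ is joined to $V \setminus Z$ by exactly one edge~$e$, we add the endpoint of $e$ outside~$Z$. Such an edge is a bridge, and $C$ is one of its sides. If this process exhausted~$V$, then (i) would hold with $v_0$ the vertex added last, as $v_0$ lies in none of the components $C$ which were used. Hence the process stops with $S = V \setminus Z \neq \emptyset$, and then every component $C$ is joined to $S$ by at least two edges.

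{\bf Step 3.} We construct a model. In each component $C$ choose a spanning tree and let $T_e$ be the identity on its edges. On all other edges of $G$ let
\begin{align}\label{eq:weights}
 T_e = \begin{pmatrix} 1 & 1 / w_e \\ 0 & 1 \end{pmatrix}, \qquad w_e \in \R \setminus \{0\}.
\end{align}
Such an edge with endpoints $v, v'$ contributes $w_e (x_v - x_{v'})$ to the equation at~$v$. By Step~2 we can choose the weights of the edges between $S$ and $C$ with sum zero, for each~$C$. All other weights are set equal to one. For $v \in S$ let $\alpha_v'$ be the sum of the weights of the edges from $v$ to~$Z$, and on $Z$ choose $\alpha'$ such that its sum over each component equals one.

A solution has a constant value $\xi_C$ on the vertices of each~$C$. Put $x = (x_v)_{v \in S}$, let $W_{v C}$ be the sum of the weights of the edges between $v \in S$ and~$C$, and let $\Lambda \geq 0$ be the combinatorial Laplacian of the subgraph induced by~$S$. The equations at the vertices in $S$, and the sums of the equations over the components, read
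\begin{align*}
 \Lambda x = W \xi, \qquad \xi = - W^\top x.
\end{align*}
Each solution of this system extends to a solution of the model, by a suitable choice of the $y$ on the spanning trees. The system implies $(\Lambda x, x) + \|\xi\|^2 = 0$, hence $\xi = 0$, and it is solved by $x = (1, \dots, 1)^\top$, $\xi = 0$. Thus the model has nontrivial solutions, and all of them vanish on $Z \supset B$. The edges whose matrices have upper right entry zero form a forest. By Proposition~\ref{prop:model}, for any $\lambda \in \R$ there is a potential for which $\lambda$ is an eigenvalue but neither a resonance nor a pole. Hence (iii) fails.
\end{proof}

We turn to the question whether Theorem~\ref{thm:main}~(iii) has an analogue for arbitrary~$B$. For a simple graph $H$ let $\mr (H)$ be the least rank of a real symmetric matrix whose nonzero off-diagonal entries are located exactly at the edges of~$H$. Determining $\mr (H)$ is the minimum rank problem, see~\cite{FH07}, for which no general formula is known. It is a special case of our question.

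\begin{proposition}\label{prop:minrank}
Let $H$ be a connected simple graph with $n$ vertices. Let $G$ have $2 n$ copies of each vertex of~$H$, where two copies of the same vertex are joined by two parallel edges and two copies of adjacent vertices by one edge. Then, for any edge lengths, $\alpha$ and~$\lambda$, the maximum of $r_V (\lambda)$ over all potentials is $2 n^2 - \mr (H)$.
\end{proposition}

\begin{proof}
Let $X$ be a matrix of rank $\mr (H)$ with the pattern of~$H$, and let $\widetilde X$ arise from it by replacing each entry by a constant block of size $2 n \times 2 n$. Every real number is a sum of two nonzero numbers. Hence there is a model with matrices~\eqref{eq:weights} whose equations are $\widetilde X x = 0$. By Proposition~\ref{prop:model} the value $2 n^2 - \mr (H)$ is attained.

For the converse we show, for any potential, that the vertex values of the eigenfunctions satisfy at least $\mr (H)$ independent linear relations. Let $F$ be a maximal forest among the edges having $\lambda$ as a Dirichlet eigenvalue. Each $e \in F$ gives a relation $f (t (e)) = c_e f (o (e))$ with $c_e \neq 0$, and these relations are independent. This settles the case $|F| \geq n$. If $|F| < n$, then fewer than $2 n$ vertices lie on an edge with Dirichlet eigenvalue~$\lambda$, and we can select a copy of each vertex of $H$ which lies on no such edge. On an edge $e$ attached to a selected vertex the upper right entry $s_e$ of $T_e (\lambda)$ is nonzero. The contribution of $e$ to $\partial_\nu f$ at either endpoint is then a real linear combination of the two endpoint values, in which the value at the opposite endpoint has the coefficient $- 1 / s_e$. So the matching conditions at the selected vertices are $n$ linear relations between vertex values. The columns belonging to the selected vertices form a real symmetric matrix with the pattern of~$H$, and its rank is at least~$\mr (H)$.
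\end{proof}

\section{The proportion of visible eigenvalues}\label{sec:density}

Theorem~\ref{thm:main} shows that finitely many eigenvalues may be hidden in an arbitrary way. In this section we bound the invisible part of the spectrum as a whole, without any assumption on multiplicities. Let $L$ be the total length of~$G$. For $k > 0$ let $N (k)$ be the number of eigenvalues of $A_\alpha$ in $(- \infty, k^2]$, counted with multiplicities, and let $N_B (k)$ be the number of distinct poles of $M_{B,\alpha}$ in this interval. Recall Weyl's law $N (k) = L k / \pi + o (k)$.

We use the following theorem of Cartwright and Levinson~\cite[Lecture~17]{L96}. If $P \not\equiv 0$ is an even entire function of exponential type which is polynomially bounded on~$\R$, and $\tau = \limsup_{\kappa \to \infty} \kappa^{-1} \log |P (i \kappa)|$, then $P$ has $2 \tau k / \pi + o (k)$ zeros of modulus at most~$k$, counted with multiplicities.

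\begin{theorem}\label{thm:density}
Let $v \in B \subset V$ and $\rho = \max_{x \in G} \dist (v, x)$. Then for every real $q \in L^1 (G)$ and every $\alpha \in \R^V$
\begin{align*}
 \liminf_{k \to \infty} \frac{N_B (k)}{N (k)} \geq \frac{\rho}{L} \geq \frac{1}{2 \cyc (G) + |\partial G \setminus \{v\}|}.
\end{align*}
\end{theorem}

\begin{proof}
Fix $x \in G$ with $\dist (v, x) = \rho$ and write $u_\mu = u_\mu^v$. With the form
\begin{align*}
 \mathfrak a [f, g] = \int_G \big( f' \overline{g'} + q f \overline g \big) - \sum_{w \in V} \alpha_w f (w) \overline{g (w)}
\end{align*}
of $A_\alpha$, defined on the space $H^1 (G)$ of continuous, edgewise $H^1$ functions, we have
\begin{align}\label{eq:weak}
 \mathfrak a [u_\mu, g] - \mu (u_\mu, g) = \overline{g (v)}, \quad g \in H^1 (G).
\end{align}
Hence $u_\mu = \sum_j (\lambda_j - \mu)^{-1} \psi_j (v) \psi_j$ in $H^1 (G)$, where the $\psi_j$ are real orthonormal eigenfunctions with eigenvalues~$\lambda_j$. By Proposition~\ref{prop:residue}, the poles of $\mu \mapsto u_\mu (x)$ are simple and are among the poles of~$M_{B,\alpha}$.

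{\bf Step 1.} Let $0 < \theta < 1$. We claim that for all large $\kappa$ the real function $u = u_{- \kappa^2}$ satisfies
\begin{align}\label{eq:decay}
 0 < u (x) \leq e^{- \theta \kappa \rho}.
\end{align}
Since $\|g\|_\infty^2 \leq \varepsilon \|g'\|^2 + C_\varepsilon \|g\|^2$ for each $\varepsilon > 0$, for large $\kappa$ we have
\begin{align}\label{eq:coercive}
 \mathfrak a [g, g] + (1 - \theta^2) \kappa^2 \|g\|^2 \geq \|g\|_\infty^2, \quad g \in H^1 (G).
\end{align}
Following Agmon's method, put $\omega = \exp (\theta \kappa \dist (v, \cdot))$ and take $g = \omega^2 u$ in~\eqref{eq:weak}. This gives $\mathfrak a [\omega u, \omega u] + (1 - \theta^2) \kappa^2 \|\omega u\|^2 = (\omega u) (v)$. Thus $\|\omega u\|_\infty \leq 1$ by~\eqref{eq:coercive}, which is the upper bound. Taking $g = \max \{- u, 0\}$ in~\eqref{eq:weak} and using~\eqref{eq:coercive} we get $u \geq 0$. At a zero $y$ of $u$ all outgoing derivatives are therefore nonnegative, while their sum is $-1$ if $y = v$ and $0$ otherwise. So $y \neq v$, and $u$ vanishes near~$y$. As $G$ is connected, $u$ has no zeros.

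{\bf Step 2.} The conditions which define $u_\mu$ form a square linear system for the $2 |E|$ unknowns $u_e (0)$, $u_e' (0)$. Its matrix is the product of a constant matrix and the block diagonal matrix with the $4 \times 2$ blocks $\binom{I}{T_e (\mu)}$. Its determinant $\Delta (\mu)$ is entire and nonzero outside $\sigma (A_\alpha)$. At an eigenvalue, $\Delta$ vanishes to an order not smaller than the dimension of the kernel of the matrix, which is the multiplicity. The entries of $T_e (k^2)$ are $O ((1 + |k|) e^{L_e |\Imag k|})$, and each $2 \times 2$ minor of a block is, up to the sign, $1$ or one of these entries. Hence the Cauchy--Binet formula yields
\begin{align}\label{eq:Delta}
 |\Delta (k^2)| \leq C (1 + |k|)^{|E|} e^{L |\Imag k|}.
\end{align}
By Cramer's rule, $P (k) = \Delta (k^2) u_{k^2} (x)$ is a polynomial in entries of transfer matrices. So $P$ is even, entire, of exponential type and polynomially bounded on~$\R$. By~\eqref{eq:decay} and~\eqref{eq:Delta} we have $P \not\equiv 0$ and $\tau \leq L - \rho$. If $\lambda > 0$ is an eigenvalue of multiplicity~$m$, then $P$ vanishes at $\pm \sqrt{\lambda}$ to order at least $m - 1$, and to order at least $m$ if $\lambda$ is not a pole of~$M_{B,\alpha}$. The Cartwright--Levinson theorem now gives
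\begin{align*}
 N (k) - N_B (k) \leq (L - \rho) k / \pi + o (k),
\end{align*}
and the first inequality follows from Weyl's law.

{\bf Step 3.} Take a spanning tree consisting of shortest paths from~$v$. On each of the $\cyc (G)$ other edges there is a point which is reached from $v$ by two shortest paths, one through either endpoint of the edge and otherwise running in the tree. These paths, together with the paths in the tree from $v$ to the vertices in $\partial G \setminus \{v\}$, cover~$G$. Each has length at most~$\rho$, which proves the second inequality.
\end{proof}

\begin{example}
Attach to one vertex $n$ loops of length $2 \ell$, $j$ boundary edges of length~$\ell$, where $n + j \geq 1$, and one more boundary edge of length $\ell_0$ with boundary vertex~$v$. Let $B = \{v\}$ and consider the Kirchhoff Laplacian. Then $u_\mu^v$ depends only on the distance from~$v$, and each positive pole $k^2$ of $M_{B, 0}$ satisfies
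\begin{align*}
 \sin (k \ell_0) \cos (k \ell) + (2 n + j) \cos (k \ell_0) \sin (k \ell) = 0.
\end{align*}
The left-hand side has exponential type $\ell_0 + \ell = \rho$. Hence the first inequality in Theorem~\ref{thm:density} is an equality, and the second one becomes sharp as $\ell_0 \to 0$.
\end{example}

\section*{Appendix: Prescribing transfer matrices}

Here we prove the interpolation property used in Proposition~\ref{prop:model}. The strategy of enlarging a reachable set by fast controls is standard in geometric control theory~\cite{J97}, and generating powers of a parameter by Lie brackets is familiar from ensemble control~\cite{LK06}.

\begin{lemmaA}
Let $\ell > 0$, let $\lambda_1, \dots, \lambda_n \in \R$ be distinct, and let $T_1, \dots, T_n \in \SL_2 (\R)$. Then there is a real $q \in C_c^\infty (0, \ell)$ such that the transfer matrix of $- f'' + q f = \lambda_i f$ on $[0, \ell]$ equals $T_i$ for $i = 1, \dots, n$.
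\end{lemmaA}

\begin{proof}
Let $\cG = \SL_2 (\R)^n$ and let $\Phi_q (x) \in \cG$ be the tuple of transfer matrices from $0$ to~$x$. Let $\cR_\ell$ be the set of all $\Phi_q (\ell)$ with real $q \in C_c^\infty (0, \ell)$. Then $\cR_{\ell'} \cR_\ell \subset \cR_{\ell + \ell'}$, and we must show that $\cR_\ell = \cG$. We write $U (x) = \Phi_0 (x)$, identify a single matrix with the corresponding constant tuple, and put
\begin{align*}
 X (a) = \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix}, \quad Y (a) = \begin{pmatrix} 1 & 0 \\ a & 1 \end{pmatrix}, \quad D (s) = \begin{pmatrix} s & 0 \\ 0 & 1 / s \end{pmatrix}, \quad J = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}.
\end{align*}

{\bf Step 1.} The set
\begin{align*}
 \cS = \bigcap_{\varepsilon > 0} \overline{\bigcup_{\delta < \varepsilon} \cR_\delta}
\end{align*}
is a closed subsemigroup of~$\cG$. If $g_\delta, g_\delta' \in \cS$ and $g_\delta U (\delta) g_\delta'$ converges as $\delta \to 0$, then the limit belongs to~$\cS$. We show that $\cS = \cG$. Transfer matrices depend continuously on $q \in L^1$, so the constant potentials $a / \delta$ on $(0, \delta)$ give $Y (a) \in \cS$ for all $a \in \R$. The $i$-th component of $U (\delta)$ is
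\begin{align*}
 \begin{pmatrix} 1 + O (\delta^2) & \delta + O (\delta^3) \\ - \lambda_i \delta + O (\delta^3) & 1 + O (\delta^2) \end{pmatrix}.
\end{align*}
Therefore, for $s, a > 0$ and $\delta \to 0$,
\begin{align*}
 Y \big( (s^{-1} - 1) / \delta \big) \, U (\delta) \, Y \big( (s - 1) / \delta \big) & \to D (s), \\
 D \big( \sqrt{a / \delta} \big) \, U (\delta) \, D \big( \sqrt{\delta / a} \big) & \to X (a), \\
 D \big( \sqrt{\delta / a} \big) \, U (\delta) \, D \big( \sqrt{a / \delta} \big) & \to \big( Y (- a \lambda_i) \big)_i,
\end{align*}
and all three limits lie in~$\cS$. So do $J = X (1) Y (-1) X (1)$ and $J^{-1} = J^3$. Since $J Y (a) J^{-1} = X (- a)$, the semigroup $\cS$ contains all $X (a)$, $a \in \R$, and hence all constant tuples. It also contains $(X (a \lambda_i))_i$ for $a > 0$. By the Lie product formula, $(\exp (a \lambda_i J))_i \in \cS$ for $a > 0$. These tuples lie in a compact group, and a closed subsemigroup of a compact group is a group. Hence the same holds for all $a \in \R$.

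Consequently the Lie algebra $\mathfrak h$ of the closed subgroup $\cS \cap \cS^{-1}$ contains $(\lambda_i J)_i$ and all constant tuples. The set of $Q \in \mathfrak{sl}_2 (\R)$ with $(\lambda_i Q)_i \in \mathfrak h$ is a nonzero ideal, so it is all of $\mathfrak{sl}_2 (\R)$. Taking brackets we get $(\lambda_i^j Q)_i \in \mathfrak h$ for all $j \geq 0$ and all~$Q$. As the $\lambda_i$ are distinct, $\mathfrak h = \mathfrak{sl}_2 (\R)^n$. Since $\cG$ is connected, $\cS = \cG$.

{\bf Step 2.} Each $\cR_\ell$ is dense in~$\cG$. Indeed, for $g \in \cG$ Step~1 provides $\delta_j \to 0$ and $g_j \in \cR_{\delta_j}$ with $g_j \to U (\ell)^{-1} g$. Then $U (\ell - \delta_j) g_j \in \cR_\ell$ converges to~$g$.

{\bf Step 3.} Each $\cR_\ell$ has an interior point. Let $Q$ be the constant tuple with entries $\left( \begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix} \right)$. The span of $\{ g^{-1} Q g : g \in \cG \}$ is an ideal of $\mathfrak{sl}_2 (\R)^n$ with a nonzero projection to each simple factor, so it is the whole algebra. Choose $g_1, \dots, g_{3 n}$ such that the $g_j^{-1} Q g_j$ form a basis, and points $0 < x_1 < \dots < x_{3 n} < \ell$. Applying Step~2 on consecutive subintervals, we find $q \in C_c^\infty (0, \ell)$ with $\Phi_q (x_j)$ so close to $g_j$ that the elements $\Phi_q (x_j)^{-1} Q \Phi_q (x_j)$ still form a basis. The derivative of $q \mapsto \Phi_q (\ell)$ in the direction $\eta$ is
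\begin{align*}
 \Phi_q (\ell) \int_0^\ell \eta (x) \Phi_q (x)^{-1} Q \Phi_q (x) \, d x.
\end{align*}
If $\eta_j$ is a sufficiently narrow smooth bump at~$x_j$, then $t \mapsto \Phi_{q + \sum t_j \eta_j} (\ell)$ is therefore a local diffeomorphism at $0 \in \R^{3 n}$.

Finally, let $g \in \cG$. By Step~2 the set $g \cR_{\ell / 2}^{-1}$ is dense, so by Step~3 it meets~$\cR_{\ell / 2}$. Hence $g \in \cR_{\ell / 2} \cR_{\ell / 2} \subset \cR_\ell$.
\end{proof}

\end{document}
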